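\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\RGV}{R_{\mathrm{GV}}}
\newcommand{\RI}{R_{\mathrm{I}}}
\newcommand{\Rold}{R_{\mathrm{old}}}
\newcommand{\Rnew}{R_{\mathrm{new}}}

\begin{document}

\title{Coded Prefetching for Small Caches:\\ Lower Rates and a New Exact Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server holding $N$ files broadcasts to $K\ge N$ users, each of which caches $M$ files' worth of data. We give two binary coded caching schemes that improve the worst-demand rate of G\'omez-Vilardeb\'o in the range $\frac1K\le M\le\frac NK$. For $N\ge3$ and $K\ge2N$, the first scheme lowers that rate at every $M\in(\frac1K,\frac NK]$. It also lowers, at every such $M$, the envelope that includes the Tian--Chen, Yu--Maddah-Ali--Avestimehr and Lu--Liu--Kang schemes. A new converse shows that the first scheme is exactly optimal on an interval to the right of $M=\frac1K$ when $2N\le K\le\frac{N(N+1)}2$. The second scheme extends the Cao--Xu point from $N=K=3$ to all $3\le N\le K$.
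\end{abstract}

\section{Introduction}

Coded caching uses the memories of the users to make one transmission useful to several of them at once. Since its introduction by Maddah-Ali and Niesen \cite{MN}, the central question has been to find the least delivery rate for a given cache size. The answer is known when the caches hold uncoded pieces of the files \cite{YMA}. It is open when they may hold coded combinations, and such combinations are known to help when the caches are small and the users outnumber the files \cite{CFL,TC,GV,ZT}.

This paper concerns that regime, with $N\le K$ and $M\le N/K$. The optimal rate for $M\le1/K$ was found in \cite{CFL}. G\'omez-Vilardeb\'o \cite{GV} gave a family of schemes covering $1/K\le M\le N/K$, and Kumar, Rai and Jacob \cite{KRJ} proved that its first segment is optimal when $K\le2N-1$. For $K\ge2N$ their lower bound does not meet the known schemes.

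We show that for $K\ge2N$ the rate of \cite{GV} is not optimal at any $M\in(1/K,N/K]$. We also find the optimal rate immediately to the right of $1/K$ whenever $2N\le K\le N(N+1)/2$. The construction starts from a scheme designed for demand privacy \cite{LLK} and removes a part of each file that is superfluous without privacy. A second construction, valid for every $K\ge N\ge3$, improves the interior of every segment of \cite{GV} other than the first.

Section~\ref{sec:model} fixes the model and reviews earlier work. Section~\ref{sec:main} states the results. Section~\ref{sec:scheme} gives an example and then the two general schemes, and Section~\ref{sec:concl} concludes. The converse and the comparisons are proved in the appendices.

\section{System Model and Previous Results}\label{sec:model}

We write $[n]=\{1,\dots,n\}$, and set $\binom ab=0$ unless $0\le b\le a$. The server holds independent uniform files $W_1,\dots,W_N$ of $F$ bits each. In the \emph{placement phase}, user $k\in[K]$ stores a function $Z_k$ of the files, of at most $MF$ bits. In the \emph{delivery phase}, a demand $\dd\in[N]^K$ is announced and the server broadcasts a function $X_\dd$ of the files. User $k$ must recover $W_{\dd(k)}$ from $Z_k$ and $X_\dd$. The number of distinct entries of $\dd$ is denoted by $N_e(\dd)$.

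The rate for $\dd$ is the length of $X_\dd$ divided by $F$. A rate-memory pair $(R,M)$ is \emph{achievable} if every demand can be served at rate at most $R$, with error probability tending to zero along a sequence of growing file lengths. The infimum of the achievable rates at memory $M$ is $R^*(M)$. By memory sharing, $R^*$ is at most the lower convex envelope of any set of achievable pairs. Our schemes have zero error. Throughout, $2\le N\le K$ and
\[
L=K(N-1)+1 .
\]

\subsection{Previous Results}

For the worst demand, the main theorem of \cite{GV} gives the pairs
\begin{equation}\label{eq:GV}
(R,M)=\left(N-\frac NK\,\frac{N+1}{g+1},\ \frac N{Kg}\right),\qquad g\in[N].
\end{equation}
We call their envelope $\RGV(M)$. The pair with $g=N$ is the one of \cite{CFL}, and it meets the cut-set bound $R\ge N-NM$ of \cite{MN}. The best pairs with uncoded prefetching \cite{YMA} and the pairs of Tian and Chen \cite{TC} are, respectively,
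\begin{align}
(R,M)&=\left(\frac{\binom K{t+1}-\binom{K-N}{t+1}}{\binom Kt},\ \frac{Nt}K\right),&&0\le t\le K,\label{eq:YMA}\\
(R,M)&=\left(\frac{N(K-t)}K,\ \frac{t[(N-1)t+K-N]}{K(K-1)}\right),&&0\le t\le K.\label{eq:TC}
\end{align}
Lu, Liu and Kang \cite[Theorem 1]{LLK}, see also \cite{LLKL}, exchanged the roles of cache and broadcast in the scheme of \cite{YMA} for $L$ users. They obtained
\begin{equation}\label{eq:LLK}
(R,M)=\left(\frac{Nr}L,\ \frac{\binom L{r+1}-\binom{L-N}{r+1}}{\binom Lr}\right),\qquad 0\le r\le L.
\end{equation}
Their aim was demand privacy, but these pairs are also achievable in the present model, where they often improve on \eqref{eq:GV}--\eqref{eq:TC}. We therefore include them in the benchmark, and let $\Rold(M)$ be the lower convex envelope of \eqref{eq:GV}--\eqref{eq:LLK}.

Zhang and Tian \cite{ZT} connect \eqref{eq:YMA} and \eqref{eq:TC} through a region defined by linear programs; that region is not included in $\Rold$. For $N=K=3$, Cao and Xu \cite{CX} found the additional pair $(R,M)=(\frac32,\frac35)$. Tuninetti \cite{Tun} recently gave a structured placement for it, and noted that no scheme of this kind was known for other $N$ and $K$.

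On the converse side, \cite[Theorem 1]{KRJ} states that
\begin{equation}\label{eq:KRJ}
R^*(M)\ge N-\frac1K-(N-1)M\qquad\text{if } N\le K\le2N-1 .
\end{equation}
For these $K$ it follows that $R^*=\RGV$ on $[\frac1K,\frac N{K(N-1)}]$.

\section{Main Results}\label{sec:main}

For $t\in[L]$, put
\[
F_t=\binom Lt-\binom{L-K}t,\qquad C_t=\binom L{t-1}-\binom{L-N}{t-1-N}.
\]

\begin{theorem}\label{th:one}
Let $2\le N\le K$ and $t\in[L]$. There is a placement of size $C_t/F_t$ under which each demand $\dd$ can be served at rate at most
\[
N-\frac{N\binom{L-1}{t-1}+\bigl(N-N_e(\dd)\bigr)\bigl(K-1-N_e(\dd)\bigr)\binom{L-K-1}{t-1}}{F_t}.
\]
In particular, the following pair is achievable:
\begin{equation}\label{eq:new1}
(R_t,M_t)=\left(N-\frac{N\binom{L-1}{t-1}}{F_t},\ \frac{C_t}{F_t}\right).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:LLK}
For $t=1$, \eqref{eq:new1} is the pair of \cite{CFL}. The pair \eqref{eq:LLK} with $r=L-t$ equals
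\begin{equation}\label{eq:theta}
\theta_t\,(R_t,M_t)+(1-\theta_t)\,(N,0),\qquad\theta_t=F_t\Big/\binom Lt .
\end{equation}
Up to a change of basis, our cached sums are those of \cite{LLK}. The new ingredients are the reduction of each file from $\binom Lt$ to $F_t$ subfiles, and a delivery that survives this reduction when some files are not requested. Since $1-\theta_t\le(1-K/L)^t$, the gain over \eqref{eq:LLK} is concentrated at small $t$.
\end{remark}

\begin{theorem}\label{th:two}
Let $3\le N\le K$ and $g\in[N-2]$. The pair $(R'_g,M'_g)$ is achievable, where
\begin{equation}\label{eq:new2}
M'_g=\frac{N(N-1)}{NKg+N-1-g},\qquad R'_g=N-\left(N+1-\frac N{g+1}\right)M'_g .
\end{equation}
\end{theorem}

\begin{remark}
For $N=K=3$ this is the pair of \cite{CX}. For $N=K=4$ it gives $(2,\frac23)$ and $(\frac83,\frac4{11})$. The placement is a modification of the one in \cite{GV}. It uses a block common to all users, as does the placement for $N=K=3$ in \cite{Tun}. Its asymmetric treatment of one file is adapted from the large-cache scheme of \cite{KRJlarge}, with files in the role of users.
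\end{remark}

Both theorems are proved in Section~\ref{sec:scheme}. The next result applies to all schemes, linear or not.

\begin{theorem}\label{th:conv}
If $2N\le K\le N(N+1)/2$, then for every $M$,
\begin{equation}\label{eq:conv}
R^*(M)\ \ge\ N-NM+\frac{2N(KM-1)}{K(K+1)} .
\end{equation}
\end{theorem}

The pairs $(R_1,M_1)$ and $(R_2,M_2)$ lie on the line in \eqref{eq:conv} for all $N\le K$. For the first pair this is clear. For the second, $C_2=L$ and $F_2=KL-\binom{K+1}2$, so that $R_2+NM_2-N=N/F_2$ and $KM_2-1=\binom{K+1}2/F_2$. This gives an exact result.

\begin{corollary}\label{co:exact}
If $2N\le K\le N(N+1)/2$, then
\[
R^*(M)=N-\frac{2N}{K(K+1)}-\frac{N(K-1)}{K+1}\,M
\qquad\text{for}\quad\frac1K\le M\le\frac{2L}{K(2L-K-1)} .
\]
\end{corollary}

Together with \eqref{eq:KRJ}, this determines $R^*$ just beyond $1/K$ for all $N\le K\le N(N+1)/2$. That range contains the range $N\le K\le(N^2+1)/2$ singled out in \cite{GV}.

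The last two corollaries compare the new pairs with earlier ones. Let $\RI$ be the envelope of $(N,0)$ and the pairs \eqref{eq:new1}. Let $\Rnew$ be the envelope of \eqref{eq:GV}--\eqref{eq:LLK} together with \eqref{eq:new1} and \eqref{eq:new2}.

\begin{corollary}\label{co:GV}
Let $3\le N\le K$.
\begin{enumerate}
\item[(a)] If $K\ge2N$, then $\RI(M)<\RGV(M)$ for all $M\in(\frac1K,\frac NK]$.
\item[(b)] For every $g\in[N-2]$, memory sharing between \eqref{eq:GV} and \eqref{eq:new2} gives a rate strictly below $\RGV(M)$ for all $M\in(\frac N{K(g+1)},\frac N{Kg})$.
\end{enumerate}
\end{corollary}

By \eqref{eq:KRJ}, no scheme can satisfy the conclusion of (a) when $K<2N$.

\begin{corollary}\label{co:all}
Let $N\ge3$.
\begin{enumerate}
\item[(a)] If $K\ge2N$, then $\Rnew(M)<\Rold(M)$ for all $M\in(\frac1K,\frac NK]$.
\item[(b)] If $K=N$, then $R'_g<\Rold(M'_g)$ for all $g\in[N-2]$.
\end{enumerate}
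\end{corollary}

Table~\ref{tab} illustrates the results for four files and ten users.

\begin{table}[ht]
\centering
\caption{Rates at memory $M_t$ for $N=4$ and $K=10$, rounded to three decimals.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$t$ & $M_t$ & $\RGV$ & $\Rold$ & Theorem~\ref{th:one} & Lower bound \eqref{eq:conv}\\
\hline
2 & 0.122 & 3.535 & 3.535 & 3.529 & 3.529\\
3 & 0.147 & 3.466 & 3.462 & 3.450 & 3.446\\
4 & 0.176 & 3.392 & 3.379 & 3.363 & 3.350\\
6 & 0.249 & 3.252 & 3.178 & 3.164 & 3.112\\
8 & 0.342 & 3.097 & 2.948 & 2.940 & 2.809\\
\hline
\end{tabular}
\end{table}

\section{Proposed Caching Schemes}\label{sec:scheme}

We describe the schemes with one bit per subfile; longer files are handled by repetition. Each delivery is specified by what it leaves undisclosed.

\begin{lemma}\label{lem:coset}
Suppose that $W_n$ ranges over a binary vector space $A_n$ and that the caches are linear in $W=(W_1,\dots,W_N)$. Let $\mathcal S\subseteq\bigoplus_nA_n$ be a subspace on which $Z_k$ determines $W_{\dd(k)}$ for every $k$. Then $\dd$ can be served with $\sum_n\dim A_n-\dim\mathcal S$ bits.
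\end{lemma}

\begin{proof}
The server sends the coset $W+\mathcal S$. Let $W'$ be an agreed representative of it. User $k$ computes $Z_k(W)-Z_k(W')=Z_k(W-W')$. Since $W-W'\in\mathcal S$, this determines $W_{\dd(k)}-W'_{\dd(k)}$.
\end{proof}

\subsection{Example}

Take $N=3$, $K=6$ and $t=2$, so that $L=13$. With $e_1,\dots,e_{13}$ the unit vectors of $\FF^{13}$, assign to user $k$ the vectors
\[
f_{k,1}=e_k,\qquad f_{k,2}=e_{6+k},\qquad f_{k,3}=e_k+e_{6+k}+e_{13}.
\]

\emph{Prefetching:} Let $W_1,W_2,W_3$ be symmetric binary $13\times13$ matrices with zero diagonal. User $k$ stores the $13$ bits
\[
Z_k=W_1f_{k,1}+W_2f_{k,2}+W_3f_{k,3}.
\]
Each matrix has $78$ free bits. However, only the first six columns of $W_1$ enter any cache, so its lower right $7\times7$ block, of $21$ bits, can be dropped. The same holds for $W_2$ and $W_3$ in suitable bases. We thus identify two values of $W_n$ that have the same products with $f_{1,n},\dots,f_{6,n}$. Each file then has $57$ bits.

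\emph{Delivery:} If at most two files are requested, the server sends them, using at most $114$ bits. Otherwise, let $s$ be the vector with $s_{13}=1$ such that $f_{k,n}^{\mathsf T}s=1$ exactly when $n=\dd(k)$. Let $\mathcal S$ consist of the libraries of the form $W_n=sa_n^{\mathsf T}+a_ns^{\mathsf T}$, with $a_1,a_2,a_3\in\FF^{13}$. On $\mathcal S$,
\[
Z_k=a_{\dd(k)}+\Bigl(\sum_na_n^{\mathsf T}f_{k,n}\Bigr)s .
\]
All the interference lies along $s$, and therefore $sZ_k^{\mathsf T}+Z_ks^{\mathsf T}=W_{\dd(k)}$. The caches determine every $a_n$ modulo $s$, so $\dim\mathcal S=3\cdot12$. By Lemma~\ref{lem:coset}, $171-36=135$ bits suffice.

At $M=13/57$ the rate is thus $135/57=270/114$, whereas $\RGV(13/57)=271/114$. Here Theorem~\ref{th:conv} reads $15M+7R\ge20$, and the new pair meets it with equality.

\subsection{General Scheme for Theorem~\ref{th:one}}

We use the exterior algebra $\Lambda U$ of a binary vector space $U$. For any basis of $U$, the square-free monomials of degree $t$ in that basis form a basis of $\Lambda^tU$. The product $\wedge$ is commutative, and $u\wedge u=0$ for $u\in U$. A linear form $f$ on $U$ defines a linear map $\iota_f$, its contraction, which lowers degrees by one and satisfies
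\begin{equation}\label{eq:leibniz}
\iota_f(u\wedge w)=f(u)\,w+u\wedge\iota_fw\qquad(u\in U,\ w\in\Lambda U).
\end{equation}
If $f$ is the coordinate form of a basis vector, then $\iota_f$ deletes that vector from the monomials containing it and annihilates the other monomials.

\emph{Prefetching scheme:} Let $U$ be the space of binary $K\times N$ matrices whose row sums are all equal. Its dimension is $L$. Let $f_{k,n}$ be the form that reads entry $(k,n)$, and let $\iota_{k,n}$ be its contraction. Any single row, and any single column, can be completed to a matrix in $U$. Hence the forms of one row are linearly independent, and so are the forms of one column.

Let $U_n\subset U$ consist of the matrices whose column $n$ is zero, so that $\dim U_n=L-K$. File $n$ is an element of
\[
A_n=\Lambda^tU/\Lambda^tU_n,\qquad\dim A_n=F_t .
\]
Each $\iota_{k,n}$ vanishes on $\Lambda^tU_n$, and so is well defined on $A_n$. User $k$ stores
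\[
Z_k=\sum_{n=1}^N\iota_{k,n}W_n\ \in\ \Lambda^{t-1}U .
\]
To count its bits, take a basis of $U$ whose first $N$ coordinate forms are $f_{k,1},\dots,f_{k,N}$. No monomial of $Z_k$ contains all of the first $N$ basis vectors. Thus $C_t$ bits suffice.

\emph{Delivery scheme:} Fix $\dd$, and let $J$ be the set of unrequested files, which may be empty. With $E_{k,n}$ denoting the matrix units, define the following elements of $U$:
\[
s=\sum_{k}E_{k,\dd(k)},\qquad u_{k,n}=E_{k,n}+E_{k,\dd(k)}\quad(k\in[K],\ n\in J).
\]
Choose a basis, containing $s$, of the space of matrices in $U$ that vanish on the columns in $J$. Adding the $u_{k,n}$ gives a basis of $U$, in which $f_{k,n}$ is the coordinate form of $u_{k,n}$ for $n\in J$. All monomials below refer to this basis.

For $n\in J$, the \emph{$n$-degree} of a monomial is its number of factors among $u_{1,n},\dots,u_{K,n}$. A monomial is \emph{full} if its $n$-degree is positive for every $n\in J$. Let $\pi$ be the projection that keeps the full monomials and annihilates the others. Define $\mathcal S_n\subseteq\Lambda^tU$ as the span of the following monomials of degree $t$.
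\begin{itemize}
\item If $n\notin J$: the full monomials containing $s$ (Type I).
\item If $n\in J$: the monomials that contain $s$ and have positive $n$-degree (Type II), and those that do not contain $s$ and have $n$-degree exactly one (Type III).
\end{itemize}

If $s\wedge w=0$, then \eqref{eq:leibniz} gives
\begin{equation}\label{eq:align}
s\wedge\iota_{k,n}w=f_{k,n}(s)\,w=
\begin{cases}w,&n=\dd(k),\\0,&n\ne\dd(k).\end{cases}
\end{equation}
This applies to Types I and II. If $w\in\mathcal S_n$ is of Type III, then $s\wedge\iota_{k,n}w$ is zero or has $n$-degree zero, so $\pi$ annihilates it. Consequently, whenever $W_n\in\mathcal S_n$ for all $n$,
\[
\pi(s\wedge Z_k)=W_{\dd(k)}\qquad\text{for every }k.
\]

Each $\mathcal S_n$ maps injectively into $A_n$. For $n\notin J$, this follows from \eqref{eq:align} with a user who requests $n$, because $\iota_{k,n}$ factors through $A_n$. For $n\in J$, it holds because the degree-$t$ monomials of positive $n$-degree form a basis of $A_n$. Lemma~\ref{lem:coset} therefore applies to $\mathcal S=\bigoplus_n\mathcal S_n$.

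It remains to count. There are $a=\binom{L-1}{t-1}$ monomials of degree $t$ containing $s$. For a fixed $n\in J$, exactly $\nu=\binom{L-K-1}{t-1}$ of them have $n$-degree zero. A requested file therefore has at least $a-|J|\nu$ monomials of Type I. An unrequested file has $a-\nu$ monomials of Type II and $K\nu$ of Type III. Hence
\[
\dim\mathcal S\ \ge\ N_e(\dd)\,(a-|J|\nu)+|J|\bigl(a+(K-1)\nu\bigr)
=Na+|J|\bigl(K-1-N_e(\dd)\bigr)\nu .
\]
The rate is $N-\dim\mathcal S/F_t$ and $|J|=N-N_e(\dd)$, which gives the first claim. The last term above is nonnegative, since $J\ne\emptyset$ implies $N_e(\dd)\le N-1\le K-1$. This gives \eqref{eq:new1} and proves Theorem~\ref{th:one}.

\subsection{General Scheme for Theorem~\ref{th:two}}

We first build a scheme in which one file, with index $n_0$, is longer than the others.

\emph{Prefetching scheme:} Let $V$ be the quotient of $\FF^N$ by the all-ones vector, and let $v_1,\dots,v_N$ be the images of the unit vectors. Put $B=\Lambda^gV$ and $B_n=v_n\wedge\Lambda^{g-1}V$. Their dimensions are $\binom{N-1}g$ and $\binom{N-2}{g-1}$. File $n$ is a tuple $(W_{n,1},\dots,W_{n,K})$ in the subspace $A_n$ of $B^K$ given by
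\[
A_n=B_n^K\quad(n\ne n_0),\qquad A_{n_0}=B_{n_0}^K+\{(b,\dots,b):b\in B\}.
\]
An ordinary file has $K\binom{N-2}{g-1}$ bits, and file $n_0$ has $\binom{N-2}g$ more. User $k$ stores $Z_k=\sum_nW_{n,k}\in B$.

\emph{Delivery scheme:} Let $Q$ be the set of requested files and let $e=|Q|$. Choose $n_1\in Q$, taking $n_1=n_0$ if $n_0\in Q$. Let $\bar V$ be the quotient of $V$ by the vectors $v_n$ with $n\notin Q$. It is $\FF^Q$ modulo the all-ones vector, and has dimension $e-1$. A bar denotes the induced algebra map $\Lambda V\to\Lambda\bar V$. Fix a linear, degree-preserving right inverse $\ell$ of this map.

For $m\in Q$, the form $x\mapsto x_m+x_{n_1}$ is well defined on $\bar V$; it is zero for $m=n_1$. Let $\iota_m$ be its contraction. Consider the tuples $(z_n)_{n\in Q}$ of elements of $\Lambda^g\bar V$ that satisfy
\[
\sum_{n\in Q}\bar v_n\wedge z_n=0 .
\]
They form a space of dimension at least $\psi(e)=e\binom{e-1}g-\binom{e-1}{g+1}$. Applying $\iota_m$ to this equation and using \eqref{eq:leibniz}, we obtain
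\begin{equation}\label{eq:zm}
z_m=z_{n_1}+\sum_{n\in Q}\bar v_n\wedge\iota_mz_n\qquad(m\in Q).
\end{equation}

From such a tuple, form a library in three steps.
\begin{enumerate}
\item For $n\in Q$, set $W_{n,k}=v_n\wedge\ell(\iota_{\dd(k)}z_n)$.
\item For $n\notin Q$, choose $W_n\in B_n^K$ freely.
\item Add $\ell(z_{n_1})$ to every component of $W_{n_0}$.
\end{enumerate}
These libraries form a subspace $\mathcal S$. The bar map annihilates $B_n$ for $n\notin Q$, so \eqref{eq:zm} gives $\bar Z_k=z_{\dd(k)}$ on $\mathcal S$. By the choice of $n_1$, each requested file $W_n$ is a function of $z_n$ alone. Hence Lemma~\ref{lem:coset} applies.

The library determines all the $z_n$ through the caches, and then it determines the free choices. Therefore
\[
\dim\mathcal S\ \ge\ \psi(e)+(N-e)K\binom{N-2}{g-1}\ \ge\ \psi(N).
\]
The last step holds because $\psi(i)-\psi(i-1)=i\binom{i-2}{g-1}\le K\binom{N-2}{g-1}$ for $2\le i\le N$.

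Finally, run $N$ copies of this scheme on disjoint parts of the files, one for each value of $n_0$. Every file then has $NK\binom{N-2}{g-1}+\binom{N-2}g$ bits and every cache has $N\binom{N-1}g$ bits, so the memory is $M'_g$. Compared with sending the whole library, the delivery saves at least
\[
\psi(N)\Big/\binom{N-1}g=N+1-\frac N{g+1}
\]
bits for each bit of cache size. This proves Theorem~\ref{th:two}.

\section{Conclusions}\label{sec:concl}

For $N\ge3$ and $K\ge2N$, the tradeoff of \cite{GV} can be lowered throughout $(1/K,N/K]$. For every $K\ge N\ge3$, it can be lowered inside each segment after the first. When $2N\le K\le N(N+1)/2$, the optimal tradeoff leaves the point $M=1/K$ with slope exactly $-N(K-1)/(K+1)$. This slope is also achievable for larger $K$, but we have not proved it optimal there. The optimal rate on the rest of $(1/K,N/K]$ remains open in general.

\appendices

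\section{Proof of Theorem~\ref{th:conv}}

The hypothesis forces $N\ge3$. As in \cite{KRJ}, we condition on $N-1$ files and reveal the caches one at a time. The new step is to use several demands with different multiplicities, and to group the resulting inequalities so that all files receive the same weight within each group.

\subsection{Reduction to a partition problem}

Let $(R,M)$ be achievable and put $D=R+NM-N$. We must show that
\begin{equation}\label{eq:goal}
KM-1\le\frac DN\sum_{k=1}^Kk .
\end{equation}
Divide all joint entropies of the variables $W_n,Z_k,X_\dd$ by $F$ and pass to a convergent subsequence. Then average over all relabelings of users and files, as in \cite{Tian}. The resulting function $H$ is invariant under relabeling and obeys the Shannon inequalities. Under $H$, the files are independent, have entropy one and determine all other variables. Moreover $H(Z_k)\le M$, $H(X_\dd)\le R$ and, by Fano's inequality, $H(W_{\dd(k)}|Z_k,X_\dd)=0$. Define
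\[
h_k=H(Z_k\,|\,Z_1,\dots,Z_{k-1},W_2,\dots,W_N),\qquad\text{so that}\quad\sum_{k=1}^Kh_k\le1 .
\]

A \emph{type} is a vector $\gamma$ of $N$ positive integers with sum $K$. For each type, fix a demand in which file $n$ is requested $\gamma_n$ times. Let $X$ be its broadcast, and put $y_n=M-H(W_n|X)$. If user $j$ requests file $n$, then
\[
0\le H(Z_j|X,W_n)=H(Z_j|X)-H(W_n|X)\le y_n .
\]
Since $H(W_1,\dots,W_N|X)\ge N-R$, we also have $\sum_ny_n\le D$.

Call an integer vector $c$ \emph{admissible} for $\gamma$ if $0\le c\le\gamma$ and some entry of $c$ equals one. Let $\mathcal P(\gamma,k)$ be the convex hull of the admissible vectors with sum $k$. We write $\one$ for the all-ones vector and $\one_I$ for the indicator vector of a set $I$.

\begin{lemma}\label{lem:step}
If $c\in\mathcal P(\gamma,k)$, then $M-h_k\le D+\sum_n(c_n-1)y_n$.
\end{lemma}

\begin{proof}
The inequality is affine in $c$, so we may assume that $c$ is admissible, with $c_m=1$. Let user $j$ request file $m$. Let $P$ be a set of $k-1$ users containing $c_n$ users who request file $n$, for each $n\ne m$. Write $W_{-m}$ for the files other than $W_m$. By symmetry and decodability,
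\begin{align*}
h_k=H(Z_j|Z_P,W_{-m})&\ge H(W_m|X,Z_P,W_{-m})\\
&=H(W_1,\dots,W_N|X)-H(Z_P,W_{-m}|X)\\
&\ge N-R-\sum_{n\ne m}(M-y_n+c_ny_n).
\end{align*}
Substituting $N-R=NM-D$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:box}
Let $c$ be a real vector with $\one\le c\le\gamma$ whose sum is an integer $k\le K-\max_n\gamma_n+1$. Then $c\in\mathcal P(\gamma,k)$.
\end{lemma}

\begin{proof}
A vertex of the polytope $\{\one\le c\le\gamma,\ \sum_nc_n=k\}$ has at most one entry strictly between its bounds, so it is integral. If none of its entries were one, its sum would be at least $K-\max_n\gamma_n+2$. Hence every vertex is admissible.
\end{proof}

Call $T\subseteq[K]$ \emph{balanced} if there are a single type $\gamma$ and vectors $c^{(k)}\in\mathcal P(\gamma,k)$, $k\in T$, such that
\[
\sum_{k\in T}c^{(k)}=v\one\qquad\text{with}\quad v\ge|T| .
\]
Necessarily $v=\frac1N\sum_{k\in T}k$. For a balanced set, Lemma~\ref{lem:step} gives
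\[
\sum_{k\in T}(M-h_k)\le|T|D+(v-|T|)\sum_ny_n\le vD=\frac DN\sum_{k\in T}k .
\]
Thus \eqref{eq:goal} follows once $[K]$ is partitioned into balanced sets.

\subsection{The sets $T_1,\dots,T_{q-1}$}

Write $K=qN+\rho$ with $0\le\rho<N$, so that $2\le q\le(N+1)/2$. Fix $j\in[q-1]$. Since $0\le K-N-j+1\le N(N-1)/2$, there is a set $\mathcal B_j\subseteq[N-1]$ whose elements add up to $K-N-j+1$. Put
\[
T_j=\{K-j+1\}\cup\{jN-b:b\in\mathcal B_j\}.
\]
The numbers $jN-b$ lie strictly between $(j-1)N$ and $jN$, and $K-j+1>(q-1)N$. Hence the sets $T_j$ are disjoint.

List $2,\dots,N$ cyclically, and cut off consecutive runs $I_b$ of lengths $b\in\mathcal B_j$. Define
\[
\gamma_1=j,\qquad\gamma_n=1+\bigl|\{b\in\mathcal B_j:n\in I_b\}\bigr|\quad(n\ge2).
\]
These entries add up to $K$. Because $K\ge(j+1)N$, the runs have total length at least $j(N-1)$, so $\gamma_n\ge j+1$ for $n\ge2$. Take
\[
c^{(K-j+1)}=(1,\gamma_2,\dots,\gamma_N),\qquad c^{(jN-b)}=j\one-\one_{I_b}\quad(b\in\mathcal B_j).
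\]
The first vector is admissible, and so are the others when $j=1$. When $j\ge2$, the others lie in $\mathcal P(\gamma,jN-b)$ by Lemma~\ref{lem:box}, because
\[
K-\max_n\gamma_n+1\ge j+(N-2)(j+1)+1\ge jN-1 .
\]
The vectors add up to $(1+j|\mathcal B_j|)\one$, and $|T_j|=1+|\mathcal B_j|$. So $T_j$ is balanced.

\subsection{The remaining set}

Let $T_0=[K]\setminus(T_1\cup\dots\cup T_{q-1})$. Its largest element is $k^*=K-q+1$. It contains $N,2N,\dots,(q-1)N$ and every integer from $(q-1)N$ to $k^*$.

We first check the condition $v\ge|T_0|$, which says that $\sum_{k\in T_0}(k-N)\ge0$. If $q=2$, the corresponding sum over $T_1$ is zero, so the sum over $T_0$ is $K(K+1-2N)/2>0$. If $q\ge3$, the negative terms add up to at least $-N(N-1)/2$. The integers from $(q-1)N$ to $k^*$ supply at least $N-q+2>N/2$ terms, each at least $N$, which is enough.

It remains to choose vectors whose sum is a multiple of $\one$. Put $\sigma=N-\rho$, and use the type with $\sigma$ \emph{light} entries equal to $q$ and $\rho$ \emph{heavy} entries equal to $q+1$. For $k<N$ take $c^{(k)}=\frac kN\one$, which is an average of admissible zero-one vectors. If $\rho=0$, Lemma~\ref{lem:box} allows the same choice for $N\le k\le k^*$, and we are done.

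Assume now that $\rho\ge1$, and define
\[
\lambda(c)=\rho\sum_{n\text{ light}}c_n-\sigma\sum_{n\text{ heavy}}c_n .
\]
Each $\mathcal P(\gamma,k)$ is convex and invariant under permutations within the two classes. After averaging over these permutations, $\sum_kc^{(k)}$ is a multiple of $\one$ exactly when $\sum_k\lambda(c^{(k)})=0$. By convexity, it suffices to find one choice for which this sum is nonpositive and one for which it is nonnegative.

In both choices, the indices $k<N$ contribute zero. In both, we let $c^{(k^*)}$ be $\gamma$ with one light entry lowered to one. It contributes $-\rho(\sigma+q-1)$.

In the first choice, take $c^{(k)}=\one+\frac{k-N}{K-N}(\gamma-\one)$ for $N\le k<k^*$, as Lemma~\ref{lem:box} allows. Since $\lambda(\one)=0$ and $\lambda(\gamma)=-\rho\sigma$, the total is negative.

In the second choice, for $N\le k<k^*$, set one heavy entry to one. Place a total of $\min\{k-1,\sigma q\}$ on the light entries, and the rest on the other heavy entries. This can be done admissibly because $k\le K-q$. The contribution is
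\[
\lambda_k=\min\{\rho k-N,\ \sigma(qN-k)\}.
\]
We have $\lambda_k\ge0$ for $N\le k\le qN$, and $\lambda_{qN-b}=\sigma b$ whenever $b\le\rho q-1$, including for negative $b$. The only negative terms are $\lambda_{qN+b}=-\sigma b$ with $1\le b\le\rho-q$. Each is cancelled by $\lambda_{qN-b}$.

We show that the terms not yet used add up to at least $\rho(\sigma+q-1)$. Let $b_0=\max\{\rho,q-1\}$. Then $(q-1)N<qN-b_0<k^*$, the index $qN-b_0$ has not been used, and $\lambda_{qN-b_0}=\sigma b_0$.
\begin{itemize}
\item If $\rho\ge2$, then $\lambda_{iN}\ge N$ for each $i\in[q-1]$. With $\lambda_{qN-b_0}$, these terms give at least $\sigma\rho+(q-1)N\ge\rho(\sigma+q-1)$.
\item If $\rho=1$ and $q\ge3$, then $\sigma b_0=\sigma(q-1)\ge\sigma+q-1$, as both factors are at least two.
\item If $\rho=1$ and $q=2$, then $\lambda_{2N-1}+\lambda_{2N-2}=2N-3\ge N=\sigma+q-1$.
\end{itemize}
The second choice therefore has a nonnegative total. Hence $T_0$ is balanced, and Theorem~\ref{th:conv} follows.

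\section{Proof of Corollary~\ref{co:GV}}

For $0\le r\le L$, let
\[
x_r=\sum_{i=1}^K\binom{L-i}r\Big/\binom Lr .
\]
Then $x_r=F_{r+1}/\binom Lr$ for $r<L$, and $x_L=0$.

\begin{lemma}\label{lem:mix}
Let $0<M\le N/K$ and $0<\epsilon<1$. If some random variable $r$ on $\{0,\dots,L\}$ satisfies $\mathbb E[r]=L\epsilon$ and $\mathbb E[x_r]<1/M$, then $\RI(M)<N-NM(1-\epsilon)$.
\end{lemma}

\begin{proof}
Move a little probability to $r=0$. This lowers $\mathbb E[r]$ and preserves $\mathbb E[x_r]<1/M$. Divide the memory according to the new law. Use the share with index $r<L$ for the pair \eqref{eq:new1} with $t=r+1$, padding its cache to $\binom Lr$ bits, and leave the share with index $L$ unused.

Each cache bit in share $r$ accounts for $x_r$ bits of every file and saves $N(1-r/L)$ transmitted bits. The shares cover a fraction $M\,\mathbb E[x_r]<1$ of each file, and the rest is sent uncoded. The rate is $N-NM(1-\mathbb E[r]/L)$. This is an upper bound on $\RI(M)$ in spite of the padding, because $\RI$ is nonincreasing: it is convex, nonnegative and ends at $(R_L,M_L)=(0,N)$.
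\end{proof}

The $i$th term of $x_r$ is the probability that a uniform $r$-subset of $[L]$ avoids $[i]$. So if $r$ is binomial with parameters $L$ and $\epsilon$, and $p=1-\epsilon$, then
\begin{equation}\label{eq:binom}
\mathbb E[x_r]=pS,\qquad S=1+p+\dots+p^{K-1}.
\end{equation}

\emph{Part (a).} The two envelopes agree at $M=1/K$. By convexity it suffices to prove strict inequality at the pairs \eqref{eq:GV} with $g\le N-1$. Such a pair satisfies
\[
R=N-NM(1-\epsilon),\qquad\frac1M=\frac{K(1-\epsilon)}{1+N\epsilon},\qquad\text{where }\epsilon=\frac{N-g}{N(g+1)} .
\]
By Lemma~\ref{lem:mix} and \eqref{eq:binom}, it is strictly improved if
\begin{equation}\label{eq:need}
(1+N\epsilon)S<K .
\end{equation}

Suppose that $K\ge2N+1$. Chebyshev's sum inequality, applied to two strictly decreasing sequences, gives
\[
K-S=\epsilon\sum_{i=0}^{K-1}(K-1-i)p^i>\epsilon\,\frac{K-1}2\,S\ge N\epsilon S ,
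\]
which is \eqref{eq:need}.

Suppose that $K=2N$ and $g\le N-2$, so that $\epsilon\ge\frac2{N(N-1)}$. Now \eqref{eq:need} reads $p^{2N}>\frac{1-N\epsilon}{1+N\epsilon}$, which is clear if $N\epsilon\ge1$. If $N\epsilon<1$, then $N^2\epsilon(1-\epsilon)>2$, and hence
\[
-2N\ln p\le2N\epsilon+\frac{N\epsilon^2}{1-\epsilon}<2N\epsilon+\frac23(N\epsilon)^3\le\ln\frac{1+N\epsilon}{1-N\epsilon}.
\]

Finally, suppose that $K=2N$ and $g=N-1$. Then $\epsilon=1/N^2$, $1/M=K-2$ and $L=2N^2-2N+1$. Let $r=2$ with probability $(N-1)^2/N^2$, and $r=1$ otherwise, so that $\mathbb E[r]=L\epsilon$. We have
\[
x_1=K-\frac{K(K+1)}{2L},\qquad x_2=K-\frac{K(K+1)}L+\frac{K(K^2-1)}{3L(L-1)} .
\]
Therefore
\[
\mathbb E[x_r]=K-2-\frac1N+\frac{(N-1)(4N^2-1)}{3N^2L}<K-2,
\]
where the inequality uses $L>2N(N-1)$. Lemma~\ref{lem:mix} completes the proof of (a).

\emph{Part (b).} The pairs \eqref{eq:GV} lie on the strictly convex curve
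\[
\Phi(M)=N-\frac{N(N+1)M}{N+KM}=N-\Bigl(N+1-\frac{N+1}{\xi+1}\Bigr)M,\qquad\xi=\frac N{KM}.
\]
At $M=M'_g$ we have $\xi=\frac{Ng}{N-1}+\frac{N-1-g}{K(N-1)}$. Since $K\ge N$,
\[
g<\xi\le g+\frac{g+1}N<g+1 .
\]
So $M'_g$ lies inside the stated interval. Also $\frac{N+1}{\xi+1}\ge\frac N{g+1}$, which gives $R'_g\le\Phi(M'_g)$, with equality if $K=N$. The new pair is thus strictly below the chord joining the two neighboring pairs of \eqref{eq:GV}. Memory sharing with those two pairs proves (b).

\section{Proof of Corollary~\ref{co:all}}

Call the pairs \eqref{eq:GV}--\eqref{eq:LLK} \emph{old}, and write $D=R+NM-N$.

\emph{Part (a).} Put $\beta=\frac{2N}{K(K+1)}$, so that $\beta<1/K$. The line through $(R_1,M_1)$ and $(R_2,M_2)$ is $D=\beta(KM-1)$.

\emph{Step 1: every old pair with $M>1/K$ lies strictly above this line.} For \eqref{eq:GV},
\[
D=\frac N{K(g+1)}(KM-1)\ge\frac{KM-1}K .
\]
For \eqref{eq:YMA}, the union bound gives $R=\sum_{i=1}^N\binom{K-i}t/\binom Kt\ge N-\frac{N+1}2M$. Hence $D\ge M>(KM-1)/K$. For \eqref{eq:TC} we have $t\ge2$, so $(N-1)t>2$ and
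\[
\frac D{KM-1}=\frac NK\cdot\frac{(N-1)t}{K-1+(N-1)t}>\beta .
\]
For \eqref{eq:LLK} with $r=L-t$, put $Y=C_t-\binom{L-1}{t-1}=\sum_{i=2}^N\binom{L-i}{t-i}$. Then $D=NY/\binom Lt$, and the claim becomes
\[
\binom Lt>K\binom{L-1}{t-1}-\binom K2Y .
\]
As $F_t$ counts the $t$-subsets of $[L]$ that meet $[K]$, Bonferroni's inequality gives
\[
\binom Lt\ge F_t\ge K\binom{L-1}{t-1}-\binom K2\binom{L-2}{t-2}\ge K\binom{L-1}{t-1}-\binom K2Y .
\]
The first inequality is strict for $t\le2$, and the last is strict for $t\ge3$ because $N\ge3$.

\emph{Step 2: every old pair with $1/K<M\le N/K$ lies strictly above $\RI$.} For \eqref{eq:GV} this is Corollary~\ref{co:GV}(a). The only pair \eqref{eq:YMA} in this range coincides with \eqref{eq:GV} for $g=1$.

A pair \eqref{eq:LLK} in this range has $t=L-r\ge2$. The cut-set bound gives $t/L\le M\le\frac12$, so $t\le L-K$ and $\theta_t<1$. By \eqref{eq:theta}, the pair is interior to the chord from $(N,0)$ to $(R_t,M_t)$. Since $Y>0$, this chord passes strictly above $(R_1,M_1)$. Its interior therefore lies strictly above $\RI$.

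A pair \eqref{eq:TC} in this range has $t\ge2$ and
\[
M=\frac t{Kp},\qquad R=N-NMp,\qquad\text{where }p=\frac{K-1}{K-1+(N-1)(t-1)}<1 .
\]
In particular $t\le N-1$. By Lemma~\ref{lem:mix} and \eqref{eq:binom}, the pair is strictly improved if $tS<K$.
\begin{itemize}
\item If $N\ge4$, then $tS<\frac t{1-p}=t+\frac{(K-1)t}{(N-1)(t-1)}$. The right side is convex in $t$. At $t=2$ it is at most $2+\frac23(K-1)\le K$, and at $t=N-1$ it is at most $N-1+\frac12(K-1)\le K$.
\item If $N=3$ and $K\ge7$, then $t=2$, and $tS<K$ reads $\bigl(\frac{K-1}{K+1}\bigr)^K>\frac1{K+1}$. The left side increases with $K$, and $(3/4)^7>1/8$.
\item If $N=3$ and $K=6$, then $1/M=15/7$ and $\epsilon=1-p=2/7$. Here we apply Lemma~\ref{lem:mix} with $r=3$ and $r=4$ having probabilities $2/7$ and $5/7$. This gives $\mathbb E[r]=13\epsilon$ and $\mathbb E[x_r]=\frac27\cdot\frac{680}{286}+\frac57\cdot\frac{1266}{715}<2<\frac{15}7$.
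\end{itemize}

\emph{Step 3.} Fix $M\in(1/K,N/K]$. The old pair $(R_1,M_1)$ lies on $\Rold$. Hence $\Rold(M)$ is attained on a chord between old pairs $P$ and $Q$ whose memories satisfy $1/K\le M_P\le M<M_Q$. If $M_P>1/K$, then $P$ has positive weight, and Step 2 lets us replace it by a strictly better pair. If $M_P=1/K$, then Step 1 shows that $\Rnew$ lies strictly below the chord just to the right of $1/K$. Since $\Rnew$ is convex and is not above the chord at its ends, it lies strictly below the whole interior of the chord. This proves (a).

\emph{Part (b).} For $K=N$, the curve $R=\Phi(M)$ is the hyperbola $(M+1)(R+1)=N+1$. It contains the pairs \eqref{eq:new2}, by the proof of Corollary~\ref{co:GV}(b). It also contains the pairs \eqref{eq:GV} and \eqref{eq:YMA}. The pairs \eqref{eq:TC} satisfy
\[
(M+1)(R+1)-(N+1)=\frac{t(t-1)(N-t)}N\ge0 .
\]
For \eqref{eq:LLK}, let $\tau$ be the number of elements of $[N]$ in a uniform $r$-subset of $[L]$. Then $R=\mathbb E[\tau]$ and, by Jensen's inequality,
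\[
M=\sum_{i=1}^N\binom{L-i}r\Big/\binom Lr=\mathbb E\Bigl[\frac{N-\tau}{\tau+1}\Bigr]\ge\frac{N-R}{R+1}.
\]
The inequality is strict unless $r=0$ or $r=L$.

Thus every old pair lies on or above the hyperbola, and for those on it either $M$ or $1/M$ is an integer. Since $g<1/M'_g<g+1$, none of the latter has memory $M'_g$. Strict convexity of the hyperbola now gives $\Rold(M'_g)>R'_g$.

\end{document}
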